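\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A note on long strings and the architecture of spacetime geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The punctures of a spin network can be promoted to representations of the doubled affine $\mathfrak{so}(2,1)$ algebra. Zuo found the Bekenstein-Hawking entropy in this model by counting the states of a single string, at infinite level, with the negative-norm states included. We remove all three restrictions. For every level $k>2$, using positive-norm states only, the superposition of networks with any number of punctures and area at most $A$ has entanglement entropy $2\pi A-\frac72\log A+C_k+o(1)$, with an explicit constant. No chemical potential is adjusted, and the statistics of the punctures affects only $C_k$. We also determine the exact supremum of the entropy at given mean area, and prove that the coefficient $2\pi$ requires long strings. For every closed Riemannian three-manifold we construct kinematical states that obey the Bianchi-Myers formula for all smooth regions.
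\end{abstract}
\maketitle

\section{Motivation}

Bianchi and Myers conjectured that a large region of a smooth spacetime has entanglement entropy $2\pi A$ to leading order, where $A$ is the area of its boundary in units of $l_p^2=8\pi\hbar G$~\cite{BM}. In loop quantum gravity (LQG), one way to supply the required states is to open each spin-network puncture into a circle carrying a current algebra~\cite{GP,FPP}. Adapting Carlip's treatment of the three-dimensional black hole~\cite{Carlip94}, Zuo took two copies of $\widehat{\mathfrak{so}}(2,1)_k$, defined an area from their zero modes, and obtained $S=2\pi A-\mathcal O(\log A)$~\cite{Zuo}. That calculation is made at $k=\infty$, includes the ghosts, and treats the whole surface as one string. It counts states, and no reduced density matrix is computed.

The restriction to one string is the most serious. Carlip's four-dimensional derivations likewise keep the punctures fixed, and he stresses that they omit the combinatorics of distributing the area~\cite{Carlip14}. In the standard counting this combinatorics determines the leading coefficient, so that the Barbero-Immirzi parameter has to be tuned~\cite{DLM}. Ghosh, Noui and Perez assumed a degeneracy exponential in the area at each puncture~\cite{GNP}. They found that the sum over distinguishable punctures destroys the coefficient $2\pi$, while indistinguishable punctures give corrections of order $\sqrt A$. These corrections become logarithmic for a suitable chemical potential~\cite{BMN,Asin}. More recently Han obtained an area law for the von Neumann entropy of superpositions of graphs, both kinematically and from spin foams~\cite{Han}. There the Bekenstein-Hawking value is reached by relating a coupling constant to the Barbero-Immirzi parameter.

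In this note we carry out the sum over all punctures in the model of~\cite{Zuo}, at finite $k$ and in a positive-definite Hilbert space. The coefficient $2\pi$ survives because of an inequality, Eq.~(\ref{z}), so nothing further needs tuning. The results are the entanglement entropy (\ref{main}), the sharp bound (\ref{sup}), and the formula (\ref{all}) for arbitrary regions.

\section{Many-string spin networks and entanglement entropy}

Fix a real level $k>2$ and put $t=k-2$. Below, $f\sim g$ means $f/g\to1$, and implied constants may depend on $k$. Each puncture carries two commuting copies, $J$ and $\tilde J$, of the algebra
\begin{equation}
\begin{gathered}
{[J^3_m,J^3_n]}=-\tfrac k2 m\,\delta_{m+n,0},\qquad [J^3_m,J^\pm_n]=\pm J^\pm_{m+n},\\
[J^+_m,J^-_n]=-2J^3_{m+n}+km\,\delta_{m+n,0},
\end{gathered}
\end{equation}
with $J^{3\dagger}_n=J^3_{-n}$ and $J^{\pm\dagger}_n=J^\mp_{-n}$. Let $V_j$ be the module induced from the discrete series $D^+_j$ of the zero modes. It is the Verma module generated by a unit vector with $J_0^3=j$, annihilated by $J_0^-$ and by all positive modes. At excitation level $N$ the Sugawara operator is $L_0=N-j(j-1)/t$.

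We impose $L_0=\tilde L_0=0$ on each circle. This fixes
\begin{equation}
j=j_N\equiv\tfrac12\big(1+\sqrt{1+4tN}\big),\qquad \tilde j=j_{\tilde N}.
\end{equation}
In each copy we also allow the conjugate module, induced from $D_j^-$, so a puncture has four orientations. The principal and complementary series have $L_0>0$ and do not contribute.

As in~\cite{Zuo}, the squared area of a puncture is minus the zero-mode part of $L_0+\tilde L_0$:
\begin{equation}
a=\sqrt{\frac{j(j-1)+\tilde j(\tilde j-1)}{k-2}}=\sqrt{N+\tilde N}.\label{area}
\end{equation}
The area $\hat A$ of a surface is the sum over its punctures. Punctures of zero area are discarded, as spin-zero punctures usually are. Following~\cite{Carlip94,Zuo}, each infinite-dimensional multiplet of the zero modes at a puncture is counted once. We represent it by its lowest-weight vector, or its highest-weight vector for $D^-$.

We will need the numbers $p_r(n)$ generated by $\prod_{l\ge1}(1-q^l)^{-r}$. They satisfy~\cite{Mein}
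\begin{equation}
p_r(n)\le \e^{2\pi\sqrt{rn/6}},\qquad
p_3(n)\sim\frac{\e^{\pi\sqrt{2n}}}{8\sqrt2\,n^{3/2}},\qquad
p_6(n)\sim\frac{\e^{2\pi\sqrt n}}{16\,n^{9/4}}.\label{HR}
\end{equation}

\emph{Multiplets at finite level.}
Consider one copy, with $j=j_N$. Let $V(n,m)\subset V_j$ be the subspace of level $n$ with $J_0^3=j+m$, and let $P(N,m)$ be the kernel of $J_0^-$ in $V(N,m)$. For a lowest-weight vector $v$ of weight $\mu$,
\begin{equation}
\big\langle (J_0^+)^lv,(J_0^+)^lv\big\rangle=l!\,2\mu(2\mu+1)\cdots(2\mu+l-1)\,\langle v,v\rangle.\label{norm}
\end{equation}
So $v$ generates a unitary discrete series exactly when $\mu>0$ and $\langle v,v\rangle>0$. We therefore need the dimension and the signature of
\begin{equation}
P_N=\bigoplus_{j+m>0}P(N,m).
\end{equation}

By the Poincar\'e-Birkhoff-Witt theorem, level $N$ of $V_j$ is the tensor product of $D_j^+$ with a zero-mode representation of dimension $p_3(N)$. The weight multiplicities $c(N,m)$ of the latter vanish for $|m|>N$ and are given by
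\begin{equation}
\sum_{N,m}c(N,m)q^Nw^m=\prod_{l\ge1}\frac1{(1-q^l)(1-wq^l)(1-w^{-1}q^l)}.\label{char}
\end{equation}
Such a product is filtered by $\mathfrak{sl}_2$ Verma modules, with lowest weight $j+m$ occurring $c(N,m)$ times~\cite{Hum}. In a Verma module of lowest weight $\mu$, the kernel of $J_0^-$ contains a second vector only if $2\mu$ is a nonpositive integer. Each of these modules thus has at most one lowest-weight vector of positive weight, and
\begin{equation}
\dim P_N\le p_3(N)\qquad\text{for all }N.\label{upper}
\end{equation}

For $j\ge1$ and $t>0$, the Kac-Kazhdan criterion~\cite{KK} says that $V_j$ is irreducible unless $2j-1=r+st$ with integers $r,s\ge1$. Call $N$ \emph{regular} if $x=2j_N-1$ is neither of this form nor an integer. Any unit interval of $\sqrt N$ contains only $\mathcal O(1)$ irregular levels. For rational $t$ this holds because the irregular $x$ have a common denominator. For irrational $t$, the equations $x=r+st$ and $x^2=1+4tN$ give
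\begin{equation}
s^2t^2+(2rs-4N)t+r^2-1=0.
\end{equation}
Then $(r^2-1)/s^2$ is the constant term of the monic minimal polynomial of $t$. Hence $r$ is a nondecreasing function of $s$, and two such values of $x$ differ by at least $t$.

At a regular level the Hermitian form is nondegenerate. Since $2j\notin\mathbb Z$, the Casimir values $(j+m)(j+m-1)$ are distinct and the filtration splits orthogonally:
\begin{equation}
V(N,m)=\bigoplus_{m'\le m}(J_0^+)^{m-m'}P(N,m'),\qquad \dim P(N,m)=c(N,m).\label{split}
\end{equation}

By (\ref{char}), $c(N,m)$ counts triples of partitions of total size $N$ in which the second has $m$ more parts than the third. Choose a triple of total size $N$ uniformly. By (\ref{HR}) and the concavity of the square root, all three sizes lie within $N^{4/5}$ of $N/3$ with probability tending to one. Given the sizes, the partitions are independent and uniform. The Erd\H os-Lehner theorem~\cite{EL} states that if $\ell$ is the number of parts of a uniform partition of $n$, then $\pi\ell/\sqrt{6n}-\log(\sqrt{6n}/\pi)$ has the limiting distribution function $\exp(-\e^{-\xi})$.

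The centring terms for the second and third partitions differ by $\mathcal O(N^{3/10}\log N)$ parts, which is $o(\sqrt N)$. So $\pi m/\sqrt{2N}$ converges to the difference of two independent such variables, whose distribution function is $1/(1+\e^{-\xi})$. This law is known in a sharper form from~\cite{BD}. Since $j_N\sim\sqrt{tN}$, along regular levels
\begin{equation}
\dim P_N\sim\theta_k\,p_3(N),\qquad \theta_k=\frac1{1+\e^{-\pi\sqrt{(k-2)/2}}}.\label{theta}
\end{equation}

\emph{Removing the ghosts.}
Write $\sig$ for the number of positive minus the number of negative directions of a Hermitian form. We use signature characters, as in~\cite{FGZ}, and the factorization of the timelike current, as in~\cite{DPL}. At fixed $j$ and $m$, the space $\bigoplus_nV(n,m)$ is the tensor product of the Fock space of the $J^3_{-l}$, $l>0$, with the subspace annihilated by all $J^3_l$, $l>0$. The form factorizes accordingly.

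The second factor has dimension at most $p_2(n)$ at level $n$. Indeed, its character is the coefficient of $w^m$ in (\ref{char}) multiplied by $(1-w)^{-1}\prod_l(1-q^l)$. In the first factor every oscillator flips the sign of the norm, so the signatures are generated by $\prod_l(1+q^l)^{-1}=\prod_l(1-q^{2l-1})$. It follows that $|\sig V(N,m)|$ is at most the coefficient of $q^N$ in $\prod_l(1+q^{2l-1})(1-q^l)^{-2}$. At $q=\e^{-\tau}$, comparison with an integral bounds the logarithm of this product by $\log2+\pi^2/(24\tau)+\pi^2/(3\tau)$. Optimizing $\tau$ gives
\begin{equation}
|\sig V(N,m)|\le b_N\equiv2\,\e^{\pi\sqrt{3N/2}}\qquad\text{for all }m.
\end{equation}

Let $N$ be regular. If $j+m<0$, all the factors $2\mu+i$ of (\ref{norm}) that occur in (\ref{split}) are negative. Therefore
\begin{equation}
\sig P(N,m)=\sig V(N,m)+\sig V(N,m-1),
\end{equation}
which is at most $2b_N$ in modulus. At most $N$ such values of $m$ occur. By (\ref{split}) with $m=N$, the number $\sig V(N,N)$ equals $\sig P_N$ plus a signed sum of these terms. Hence
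\begin{equation}
|\sig P_N|\le(2N+1)\,b_N=o\big(p_3(N)\big).\label{sig}
\end{equation}

Now choose a maximal positive-definite subspace in each weight space of $P_N\otimes P_{\tilde N}$, and call their sum $W(N,\tilde N)$. It generates a unitary representation of the zero modes. Its dimension $d(N,\tilde N)$ is independent of the choice, by Sylvester's law of inertia. As $N,\tilde N\to\infty$ through regular levels, (\ref{theta}) and (\ref{sig}) give
\begin{equation}
d(N,\tilde N)=\tfrac12\big(\dim P_N\dim P_{\tilde N}+\sig P_N\sig P_{\tilde N}\big)\sim\tfrac12\theta_k^2\,p_3(N)p_3(\tilde N).\label{d}
\end{equation}

The Hilbert space $\mathfrak h$ of one puncture is the sum of these spaces over the four orientations and over $N+\tilde N\ge1$. The area $\sqrt M$ has degeneracy $D(M)=4\sum_{N+\tilde N=M}d(N,\tilde N)$. We compare it with $p_6(M)=\sum_Np_3(N)p_3(M-N)$. By (\ref{HR}), the terms with $N\notin[M/4,3M/4]$ are negligible. Each remaining term is a fraction $\mathcal O(M^{-3/4})$ of the sum, and only $\mathcal O(M^{1/2})$ of them involve an irregular level. So (\ref{upper}) and (\ref{d}) imply
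\begin{equation}
D(M)\le4p_6(M),\qquad D(M)\sim2\theta_k^2\,p_6(M).\label{D}
\end{equation}
Summing over $M\le A^2$, the number of one-puncture states of area at most $A$ is
\begin{equation}
n_1(A)\sim\frac{\theta_k^2}{8\pi}\,A^{-7/2}\,\e^{2\pi A}.\label{one}
\end{equation}

\emph{The sum over punctures.}
The competition between one long string and many short ones is decided by
\begin{equation}
z_k=\sum_{M\ge1}D(M)\,\e^{-2\pi\sqrt M}.
\end{equation}
To bound it, put $F(y)=\prod_l(1-\e^{-2\pi ly})^{-6}$. We use a standard integral and the modular transformation of the Dedekind function:
\begin{equation}
\e^{-2\pi\sqrt M}=\frac1{\sqrt2}\int_0^\infty\frac{dy}{y^{3/2}}\,\e^{-\frac\pi{2y}-2\pi My},\qquad
F(y)=y^3\,\e^{\frac\pi{2y}-\frac{\pi y}2}F(1/y).\label{int}
\end{equation}
The function $F$ is decreasing, and the first integral equals one at $M=0$. Splitting at $y=1$ and applying the modular formula for $y\le1$, we find from (\ref{D})
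\begin{equation}
\frac{z_k}4\le\frac1{\sqrt2}\int_0^\infty\frac{dy}{y^{3/2}}\,\e^{-\frac\pi{2y}}\big(F(y)-1\big)
\le\frac{F(1)}{\sqrt2}\int_0^1y^{3/2}\e^{-\frac{\pi y}2}dy+F(1)-1.
\end{equation}
The last integrand is at most $(3/(\pi\e))^{3/2}<0.21$. Also $\log F(1)\le6\e^{-2\pi}/(1-\e^{-2\pi})^2$, so $F(1)<1.012$. The right-hand side is thus below $0.151+0.012<1/6$, and
\begin{equation}
z_k<\tfrac23\qquad\text{for every }k>2.\label{z}
\end{equation}

For distinguishable punctures the surface has the Hilbert space $\mathcal H=\bigoplus_{p\ge1}\mathfrak h^{\otimes p}$. Its basis states, or configurations, are sequences of basis states of $\mathfrak h$. Let $n(A)$ be the number of configurations of area at most $A$. The argument that follows is the mechanism of Frautschi and Carlitz~\cite{FC}, known in probability as the principle of a single big jump~\cite{CNW}.

Remove from a configuration the first puncture of largest area, and let $u$ be the area of the remainder. With $p$ punctures we have $A-u\ge A/p$. By (\ref{one}) there is a constant $K$ with $n_1(B)\le KB^{-7/2}\e^{2\pi B}$ for all $B>0$. The removed puncture has $p$ possible positions and at most $n_1(A-u)$ possible states. So the number of configurations with $u>L$ is at most
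\begin{equation}
KA^{-7/2}\e^{2\pi A}\sum_{p\ge1}p^{9/2}\sum_{\substack{\text{sequences of length }p-1\\ \text{with area }u>L}}\e^{-2\pi u}.\label{tail}
\end{equation}
Without the condition $u>L$ the double sum equals $\sum_pp^{9/2}z_k^{p-1}$, which converges by (\ref{z}). With the condition it therefore tends to zero as $L\to\infty$, independently of $A$.

There are finitely many remainders with $u\le L$, because every puncture has area at least one. By (\ref{one}), each of them occurs in $p\,n_1(A-u)+\mathcal O_L(1)\sim p\,\e^{-2\pi u}n_1(A)$ configurations. Letting first $A$ and then $L$ tend to infinity, we obtain
\begin{equation}
\frac{n(A)}{n_1(A)}\longrightarrow\sum_{p\ge1}p\,z_k^{p-1}=\frac1{(1-z_k)^2}.\label{many}
\end{equation}
The same estimates describe a typical configuration. One string carries all but $\mathcal O(1)$ of the area, and the probability of $p$ punctures tends to $(1-z_k)^2p\,z_k^{p-1}$.

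\emph{The entanglement entropy.}
The two ends of a cut link carry conjugate modules. As in Chern-Simons theory, we glue them with the Ishibashi state, which is the identity operator of the module regarded as a state of the two ends~\cite{glue}. Its compression to a positive-definite subspace $W$, with orthonormal basis $e_i$, is
\begin{equation}
|W\rangle\!\rangle=\sum_ie_i\otimes\bar e_i.\label{link}
\end{equation}
Now add, with unit coefficients, the glued states for all numbers of links, all levels and all orientations:
\begin{equation}
|\Psi_A\rangle=\frac1{\sqrt{n(A)}}\sum_{p\ge1}\ \sum_{a_1+\dots+a_p\le A}|W_1\rangle\!\rangle\otimes\dots\otimes|W_p\rangle\!\rangle\ \in\ \mathcal H\otimes\bar{\mathcal H}.
\end{equation}
Tracing out one side gives a density matrix $\rho_A$ equal to the projector onto $\hat A\le A$ divided by $n(A)$. Its area is within $\mathcal O(1)$ of $A$, since $n(A-u)/n(A)\to\e^{-2\pi u}$. Its von Neumann entropy, and every R\'enyi entropy, equals $\log n(A)$. Combining (\ref{one}) and (\ref{many}), we arrive at the main result:
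\begin{equation}
\boxed{\,S(\rho_A)=2\pi A-\frac72\log A+\log\frac{\theta_k^2}{8\pi(1-z_k)^2}+o(1)\qquad\text{for every }k>2.\,}\label{main}
\end{equation}

Three variants follow from the same proof. First, the punctures may be bosons or fermions. The estimate (\ref{tail}) still holds, and the remainders become multisets or sets. Thus (\ref{main}) holds with $(1-z_k)^{-2}$ replaced by the convergent product $\prod_M(1\mp\e^{-2\pi\sqrt M})^{\mp D(M)}$, with upper signs for bosons.

Secondly, one may require $j=\tilde j$ and equal orientations, a finite-level counterpart of the zero-mode identification left aside in~\cite{Zuo}. The area $\sqrt{2N}$ then has degeneracy $2d(N,N)$. A unit interval of area near $A$ contains about $A$ levels, of which $\mathcal O(1)$ are irregular. Hence $n_1(A)\sim\theta_k^2A^{-5}\e^{2\pi A}/(32\pi)$, while $z_k$ can only decrease. The entropy becomes $2\pi A-5\log A+\text{const}+o(1)$.

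Finally, on a closed surface one may require the total charges $J_0^3$ and $\tilde J_0^3$ to vanish. Let $W'_N$ be a largest weight space of $W(N,N)$. There are at most $(2N+1)^2$ weight spaces, so for large regular $N$
\begin{equation}
\log\dim W'_N=2\pi a-\mathcal O(\log a),\qquad a=\sqrt{2N}.\label{Wp}
\end{equation}
Every large number is within $\mathcal O(1)$ of such an $a$. The states in $W'_N\otimes\bar W'_N$ with $2a=A-\mathcal O(1)$ are neutral, and (\ref{main}) is an upper bound. The entropy therefore remains $2\pi A-\mathcal O(\log A)$.

\emph{A sharp bound.}
Let $\rho$ be any density matrix on $\mathcal H$ with finite mean area. For $0<\lambda<1$, the operator $\e^{-2\pi\hat A}(\lambda/z_k)^p$ has trace $\lambda/(1-\lambda)$. Positivity of the relative entropy with respect to the corresponding state gives
\begin{equation}
S(\rho)\le2\pi\langle\hat A\rangle-\langle p\rangle\log\frac\lambda{z_k}+\log\frac\lambda{1-\lambda}.\label{gibbs}
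\end{equation}
For $\lambda=z_k$, equality holds in the state $\rho_*\propto\e^{-2\pi\hat A}$. Its mean area $A_*$ is finite, because $D(M)\sqrt M\,\e^{-2\pi\sqrt M}=\mathcal O(M^{-7/4})$ and $z_k<1$.

Given $A>A_*$, consider $(1-\delta)\rho_*+\delta\rho_B$ with $B$ large, and choose $\delta$ so that the mean area is $A$. Then $\delta=\mathcal O(1/B)$. By concavity of the entropy and (\ref{main}), this state misses the bound with $\lambda=z_k$ by at most $\mathcal O(B^{-1}\log B)$. Hence
\begin{equation}
\sup_{\langle\hat A\rangle=A}S(\rho)=2\pi A+\log\frac{z_k}{1-z_k}\qquad\text{for all }A\ge A_*.\label{sup}
\end{equation}
This is exact, and the constant is below $\log2$. Taking instead $\lambda=5/6$ in (\ref{gibbs}) and using (\ref{z}), we get
\begin{equation}
S(\rho)\le2\pi\langle\hat A\rangle-\langle p\rangle\log\tfrac54+\log5.\label{penalty}
\end{equation}
So a family of states of growing area can have $S\sim2\pi\langle\hat A\rangle$ only if the area per puncture, $\langle\hat A\rangle/\langle p\rangle$, tends to infinity.

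\emph{All regions at once.}
The conjecture of~\cite{BM} concerns a single state and all large regions. To build such a state we use the idea of a weave~\cite{ARS}. Entangled links appear in Bell networks~\cite{Bell}, and threads distributed according to a metric appear in holographic tensor networks~\cite{BW}.

Let $X$ be a closed Riemannian three-manifold. For small $\epsilon$, divide it into finitely many cells of positive volume and diameter at most $\epsilon^2$, in a fixed macroscopic unit. Place a node $x$ in each cell, and write $v_x$ for the volume of that cell. Join any two nodes at distance less than $\epsilon$ by two oppositely oriented links. Put each link in the normalized state $|W'_N\rangle\!\rangle$, with a regular $N$ chosen so that
\begin{equation}
a_{xy}=\sqrt{2N}=\frac{2v_xv_y}{\pi\epsilon^4l_p^2}+\mathcal O(1).\label{axy}
\end{equation}
The link ends at each node come in conjugate pairs, so every node is neutral. As $l_p\to0$, let $\epsilon\to0$ slowly enough that $\min a_{xy}\to\infty$.

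A region $R$ owns the link ends at the nodes inside it. The state is a product over links, so only links leaving $R$ contribute to its entropy. By (\ref{Wp}) and (\ref{axy}),
\begin{equation}
S(R)\sim2\pi\sum2a_{xy}\sim\frac{2\pi}{l_p^2}\,\frac4{\pi\epsilon^4}\sum v_xv_y,
\end{equation}
where the sums run over linked nodes $x\in R$, $y\notin R$.

Suppose that $\partial R$ is smooth, and let $Q_\epsilon$ be the volume in $X\times X$ of the pairs of points $x\in R$, $y\notin R$ at distance less than $\epsilon$. Replacing points by their nodes affects only two kinds of pairs near $\partial R$. Either one point is within $\epsilon^2$ of $\partial R$, or the distance between the points is within $2\epsilon^2$ of $\epsilon$. Both sets have volume $\mathcal O(\epsilon^5)$, so $\sum v_xv_y=Q_\epsilon+\mathcal O(\epsilon^5)$. In normal coordinates along $\partial R$, a pair with separation $\zeta$ crosses the surface when its first point lies in a layer of thickness $\max(\zeta_3,0)$. Therefore
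\begin{equation}
Q_\epsilon\sim\mathrm{Area}(\partial R)\int_{|\zeta|<\epsilon}\max(\zeta_3,0)\,d^3\zeta=\frac{\pi\epsilon^4}4\,\mathrm{Area}(\partial R).
\end{equation}
We conclude that, as $l_p\to0$,
\begin{equation}
S(R)\sim\frac{\mathrm{Area}(\partial R)}{4\hbar G}\qquad\text{for every smooth region }R\subset X.\label{all}
\end{equation}
The states do not depend on $R$. The Riemannian area in (\ref{all}) agrees to leading order with the eigenvalue of $l_p^2\hat A$ on the cut links.

\section{Discussion and outlook}

By analogy with string-net condensation~\cite{LW}, Zuo proposed that only a phase of long strings can describe a smooth geometry. With the Bianchi-Myers formula as the criterion, Eq.~(\ref{penalty}) proves that long strings are necessary in this model. Equation~(\ref{all}) shows that they suffice to reproduce any given spatial metric. They need not be macroscopic: the strings in (\ref{axy}) are large in Planck units and small compared with $X$. Equation~(\ref{many}) shows that a single long string also emerges from the unrestricted sum, without being assumed.

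The comparison with the usual counting is simple. For distinguishable punctures, the entropy per unit area is normally the root $\beta$ of $\tr_{\mathfrak h}\e^{-\beta a}=1$~\cite{DLM}, which is sensitive to the smallest punctures. Here that equation has no root. The trace diverges for $\beta<2\pi$ and is already below $2/3$ at $\beta=2\pi$. A purely exponential degeneracy makes it diverge at $\beta=2\pi$ too, which is the obstruction found in~\cite{GNP}. Power-law prefactors were considered in~\cite{GNP,BMN}. In the present case the affine algebra fixes the degeneracies completely, and this allows (\ref{z}) to be proved.

It matters that the constraint is imposed on each circle. If $p$ circles shared only a global constraint, at large $k$ their oscillators would give an entropy $2\pi(p\sum_ia_i^2)^{1/2}$ to leading order, by the usual growth of $p_{6p}$. This equals $2\pi\sum_ia_i$ when the areas are equal, and exceeds it otherwise.

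The results rest on the definition of the model. The normalization of the area (\ref{area}) is that of~\cite{Zuo}, continued to finite level through $L_0$, and we have not derived it from the gravitational action. The states inside a zero-mode multiplet, and the intertwiners between multiplets, are not counted. The positive subspace $W$ involves a choice, although no entropy computed here depends on it. Lastly, our states are kinematical. Whether the dynamics selects them is open, and an affine version of the spin-foam sums of~\cite{Han} would be a natural place to test this.

\end{document}
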